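\documentclass[a4paper]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\crad}{\operatorname{crad}}
\newcommand{\qq}{\langle q\rangle}
\def\d{{\mathrm{d}}}

\title[Weyl remainder for Liouville Brownian motion]{Weyl remainder and failure of P\'olya's inequality for Liouville Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(\lambda)$ count the Dirichlet eigenvalues of Liouville Brownian motion with parameter $\gamma\in(0,2)$. Berestycki and Wong proved a Weyl law for $N$, conjectured that $N$ never exceeds its Weyl asymptote, and asked for the order of the remainder. We show that almost surely the remainder takes both signs at arbitrarily high energies, with size at least of order $\sqrt{\lambda/\ln\lambda}$. For the heat trace, the exponent of the remainder is exactly $1/2$, whatever the value of $\gamma$.
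\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^2$ be a bounded simply connected domain, and $h$ the Gaussian free field in $D$ with zero boundary values. Its covariance is the Green function $G_D(x,y)\sim-\ln|x-y|$. For $\gamma\in(0,2)$, the \emph{Liouville measure} is
$$
\mu(\d x)=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma h_\eps(x)}\,\d x,
$$
where $h_\eps$ is the circle average. \emph{Liouville Brownian motion} is standard Brownian motion, killed on leaving $D$ and time-changed by $\mu$. Its Green operator has kernel $G_D/\pi$ and is Hilbert--Schmidt on $L^2(\mu)$. We write $0<\lambda_1\le\lambda_2\le\cdots$ for the inverses of its eigenvalues, and set
$$
N(\lambda)=\sum_n\1_{\{\lambda_n\le\lambda\}},\qquad H(t)=\sum_n e^{-t\lambda_n},\qquad \zeta(q)=\sum_n\lambda_n^{-q}.
$$
Berestycki and Wong \cite{BW} proved that, in probability,
$$
\frac{N(\lambda)}{\lambda}\xrightarrow[\lambda\to\infty]{}c_\gamma\,\mu(D),\qquad\text{where } c_\gamma=\frac{1}{\pi(2-\gamma^2/2)}.
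$$
Our subject is the sign and the size of the error in this law. We need a mild condition on the boundary, which any rectifiable curve satisfies.

\medskip
\noindent\textbf{Assumption 1.} There is $C$ such that, for every $r\in(0,1]$, the set $\partial D$ can be covered by $C/r$ discs of radius $r$.

\begin{thm}\label{main}
For every $\gamma\in(0,2)$, the following statements hold almost surely.
\begin{enumerate}
\item\label{m1} We have
$$
\liminf_{\lambda\to\infty}\frac{N(\lambda)-c_\gamma\mu(D)\lambda}{\sqrt{\lambda/\ln\lambda}}<0<\limsup_{\lambda\to\infty}\frac{N(\lambda)-c_\gamma\mu(D)\lambda}{\sqrt{\lambda/\ln\lambda}}.
$$
In particular, $N(\lambda)>c_\gamma\mu(D)\lambda$ for arbitrarily large $\lambda$.
\item\label{m2} The same inequalities hold with $H(1/\lambda)$ in place of $N(\lambda)$, and
$$
\limsup_{t\to0}\frac{\ln\left|H(t)-c_\gamma\mu(D)/t\right|}{\ln(1/t)}=\frac12 .
$$
\item\label{m3} The function $\zeta$ extends meromorphically to $\{\Re q>1/2\}$. Its only pole there is a simple pole at $1$, with residue $c_\gamma\mu(D)$. Moreover,
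$$
\liminf_{\eps\downarrow0}\sqrt\eps\,\zeta(\tfrac12+\eps)<0<\limsup_{\eps\downarrow0}\sqrt\eps\,\zeta(\tfrac12+\eps).
$$
\end{enumerate}
\end{thm}

Here is why one should expect this. Cut $D$ into about $\lambda$ cells of Liouville mass $1/\lambda$. Each cell contributes an error of order one to the count. These errors are weakly dependent, so their sum has order $\sqrt\lambda$ and no preferred sign. The boundary does push the count downwards, as it does in a Euclidean domain. But cells next to the boundary have diameter about $\lambda^{-1/(2+\gamma^2/2)}$, so there are far fewer than $\sqrt\lambda$ of them. As soon as $\gamma>0$, the noise from the bulk wins.

Liouville Brownian motion was constructed in \cite{GRV,Be15}. Discreteness of its spectrum was shown in \cite{AK,MRVZ}, and its spectral dimension was computed in \cite{RV}. Discreteness fails at $\gamma=2$ \cite{Wo}. Berestycki and Klein \cite{BK} connect the expansion of the heat trace with KPZ scaling. We know of no earlier almost sure lower bound on the remainder. The closest results concern finitely ramified random fractals, for which Charmoy, Croydon and Hambly \cite{CCH} obtained Gaussian spectral fluctuations. They use Dirichlet--Neumann bracketing and an exact branching structure, neither of which is available here.

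Theorem \ref{main} addresses two problems from \cite[Section 1.2]{BW}. The first is the analogue of P\'olya's conjecture, discussed again in the survey \cite{Be25}: almost surely, $N(\lambda)\le c_\gamma\mu(D)\lambda$ for all $\lambda$. Part (\ref{m1}) shows that this event has probability zero, even if one only asks for large $\lambda$. Part (\ref{m2}) shows that passing to the heat trace does not help. The second problem is the order of the remainder, for which the simulations of \cite{BW} suggested an exponent well below $1/2$. We rule out such an exponent, and determine the true one for the heat trace. We do not prove a matching upper bound for the unsmoothed function $N$, nor a central limit theorem, and the logarithm in part (\ref{m1}) is probably an artefact of the proof.

The method comes from Mourrat's work on the random walk among random traps \cite{Mo}. Since that walk is a time change of the simple random walk, its mean exit time is a linear function of the environment with \emph{non-random} coefficients. Mourrat centres this function and bounds its moments. He compares the outcome with the effect of one deep trap, which is its mass divided by its capacity. We carry out both steps with the Brownian loop measure in place of the Green function, so as to reach the whole spectrum instead of its bottom. The moment computation shows that the fluctuations are at most of square-root size, and the traps show that they are no smaller.

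The relation between loops and heat traces is classical \cite{LW,LJ}. It appears in the Liouville setting in \cite{APPS} and, as a bridge decomposition, in \cite{RV,BW}. Our variance bound follows McLeish's mixingale argument \cite{McL}. The blow-up at $q=1/2$ is akin to the one known for complex multiplicative chaos \cite{La}.

\medskip
\noindent\textbf{Remark.} One trap is enough to violate P\'olya's inequality with \emph{positive} probability, in any $D$. If $B(z,R)\subset D$ and $r<R$, the test function of \cite[Section 2]{Mo} gives
\begin{equation}\label{onetrap}
\frac1{\lambda_1}\ge\frac1\pi\,\mu(B(z,r))\ln(R/r).
\end{equation}
By the Cameron--Martin theorem, $B(z,r)$ carries half of the mass with positive probability. For small $r$, this forces $c_\gamma\mu(D)\lambda_1<1$. That argument says nothing about typical fields or high energies.

\medskip
We now collect the facts on the free field that will be used; see \cite{BP} for background. Let
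$$
\beta=2+\frac{\gamma^2}2,\qquad \xi(q)=\beta q-\frac{\gamma^2q^2}2,\qquad\theta=\frac{\gamma^2}8,
$$
and fix $p_*$ with $1<p_*<\min(2,4/\gamma^2)$. The roots of $\xi(q)=2$ are $1$ and $4/\gamma^2$. Thus $\xi>2$ on $(1,p_*]$, and $\xi\ge\xi(1/2)=1+\theta$ on $[1/2,p_*]$.

For an open set $U\subset D$, the Markov property reads $h=h^U+\varphi^U$. Here $\varphi^U$ is harmonic in $U$, and $h^U$ is a free field in $U$ independent of $\cF_U=\sigma(\varphi^U)$, the information outside $U$. When $U$ is a disc or a square with centre $z$ and inradius $R$, put
$$
W_U=R^\beta e^{\gamma\varphi^U(z)},\qquad \Lambda_U=R\sup_{B(z,4R/5)}|\nabla\varphi^U|.
$$
On $B(z,4R/5)$, the measure $\mu$ is within a factor $e^{\gamma\Lambda_U}$ of $W_U$ times an independent Liouville measure, carried over from the disc or square of inradius one. For an integer $i\ge0$, define $I_i(z,r)\ge0$ by
$$
I_i(z,r)^2=\iint_{B(z,r)^2}\ln^2\Big(\frac{4r}{|x-y|}\Big)\1_{\{|x-y|\le2^{1-i}r\}}\,\mu(\d x)\mu(\d y).
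$$

\begin{prop}\label{facts}
\begin{enumerate}
\item\label{f1} For $a\in[0,2]$ and $b\in\R$, with constants depending only on $\gamma$ and $b$,
$$
\E\big[W_U^ae^{b\Lambda_U}\big]\asymp R^{\xi(a)}\dist(z,\partial D)^{\gamma^2a^2/2}.
$$
\item\label{f2} Let $h^\circ$ be the field on the unit disc $\D$ with covariance $-\ln|x-y|$, and $\mu^\circ$ its Liouville measure. Then $h^\circ=h^{\D}+\varphi^\circ$, where $\varphi^\circ$ is an independent harmonic Gaussian function with $\varphi^\circ(0)=0$. If $B(x,\rho)\subset\D$, the pull-back of $\mu^\circ$ by $y\mapsto x+\rho y$ has the law of $\Omega\mu^\circ$, with $\Omega$ independent, log-normal, and $\E[\Omega^q]=\rho^{\xi(q)}$.
\item\label{f3} For $a\in(0,p_*]$, $z\in\R^2$ and $r\le1$,
$$
\E[I_i(z,r)^a]\le C2^{-cai}\,r^{\xi(a)}\big(r+\dist(z,\partial D)\big)^{\gamma^2a^2/2}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
The variance of $\varphi^U(z)$ is $\ln(\crad_D(z)/\crad_U(z))$, where $\crad$ is the conformal radius. With Koebe's theorem, this gives part (\ref{f1}) for $b=0$. Tilting by $W_U^a$ adds $a\gamma(G_D-G_U)(z,\cdot)$ to $\varphi^U$, which changes $\Lambda_U$ by a bounded amount. Since $\Lambda_U$ has uniform Gaussian tails, the general case follows. Part (\ref{f2}) is checked on covariances.

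For part (\ref{f3}), suppose first that $\dist(z,\partial D)\le2r$. On $B(z,r)\cap D$, Koebe's estimates give $\crad_D\le Cr$ and $G_D(x,y)\le\ln(Cr/|x-y|)$. Moments of order less than $4/\gamma^2$ of $\mu^\circ(\D)$ are finite. Kahane's convexity inequality and part (\ref{f2}) therefore give
$$
\E[\mu(b\cap B(z,r))^{p_*}]\le Cr^{\beta p_*}2^{-j\xi(p_*)}
$$
for discs $b$ of radius $2^{2-j}r$. Sort the pairs $(x,y)$ according to the dyadic size of $|x-y|$. As $p_*\le2$, we get
$$
I_i(z,r)^{p_*}\le C\sum_{j\ge i}(1+j)^2\sum_b\mu(b\cap B(z,r))^{p_*},
$$
where the inner sum runs over $O(4^j)$ such discs. Since $\xi(p_*)>2$, this proves the claim for $a=p_*$, and Jensen's inequality proves it for smaller $a$. If $B(z,2r)\subset D$, apply this first case to $h^U$ with $U=B(z,2r)$, and use part (\ref{f1}). In the remaining case the disc does not meet $D$.
\end{proof}

There are four more sections. Section \ref{s:loop} writes $\zeta$ as an integral over Brownian loops and computes the mean contribution of small loops. Section \ref{s:upper} centres this integral and bounds its moments. Section \ref{s:lower} obtains lower bounds from deep traps, and Section \ref{s:mellin} returns from $\zeta$ to $N$ and $H$.

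Theorem \ref{main} is assembled as follows. Part (\ref{m3}) consists of Theorems \ref{cont} and \ref{osc}. Part (\ref{m1}) and the first claim of part (\ref{m2}) are Theorem \ref{landau}. That theorem also shows that the exponent in part (\ref{m2}) is at least $1/2$, and Theorem \ref{heat} shows that it is at most $1/2$.

\medskip
\noindent\textbf{Notations.} Dilating $D$ multiplies $\mu$ and all the $1/\lambda_n$ by the same constant, so we assume that $D$ has diameter at most $1/4$. We write $\sigma=\Re q$, $\qq=1+|q|$ and $Z(q)=\Gamma(q)\zeta(q)$. The norm of $L^p(\P)$ is $\|\cdot\|_p$.

A \emph{square of generation $m$} is an open dyadic square $S$ of side $2^{-m}$ that meets $D$, and $z_S$ is its centre. Let $\cG_m$ be the $\sigma$-field generated by $h-\sum_Sh^{S\cap D}$, the sum being over generation $m$. The fields $h^{S\cap D}$ are independent of each other and of $\cG_m$, and $\cG_m$ increases to $\sigma(h)$. We put $P_0=\E[\,\cdot\,|\cG_0]$ and $P_m=\E[\,\cdot\,|\cG_m]-\E[\,\cdot\,|\cG_{m-1}]$. Positive constants $c,C$ may change from line to line and never depend on $q$.

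\section{The loop formula}\label{s:loop}

Let $\mathbf P_x^t$ be the law of the planar Brownian bridge of duration $t$ from $x$ to $x$. The rooted loop measure is
$$
\nu=\int_{\R^2}\d x\int_0^\infty\frac{\d t}{2\pi t^2}\,\mathbf P_x^t,
$$
and $\nu_U$ is its restriction to loops contained in $U$. The \emph{radius} $\rho$ of a loop is its largest distance to the root $x$. Write the loop as $x+\rho\ell$, with Brownian scaling of time. A change of variables gives
\begin{equation}\label{polar}
\nu=\d x\;\rho^{-3}\d\rho\;\nu_0(\d\ell),
\end{equation}
where $\nu_0$ is a finite measure under which the duration has integral $1/\pi$.

The next statement defines the time that a loop takes on the clock of a measure $m$.

\begin{prop}\label{loop}
To each finite measure $m$ on $D$ with $\iint\ln^2|x-y|\,m(\d x)m(\d y)<\infty$, one can associate a non-negative $F^m\in L^2(\nu_D)$ with the following properties.
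\begin{enumerate}
\item\label{l1} The map $m\mapsto F^m$ is linear and commutes with translations and dilations. On loops contained in an open set $U\subset D$ it depends only on $m|_U$, and
$$
\int(F^m)^2\,\d\nu_U=\frac1{\pi^2}\iint G_U(x,y)^2\,m(\d x)m(\d y).
$$
\item\label{l2} If $\chi\ge0$ is bounded and supported in $[\rho_1,\rho_2]\subset(0,\infty)$, then
$$
\int\chi(\rho)F^m\,\d\nu_D\le\frac{m(D)}\pi\int\chi(\rho)\frac{\d\rho}\rho,
$$
with equality if the support of $m$ is at distance more than $2\rho_2$ from $\partial D$.
\item\label{l3} With $F=F^\mu$, we have $\int F^q\,\d\nu_D=Z(q)$ whenever $\sigma>0$ and the integral converges absolutely.
\end{enumerate}
\end{prop}

\begin{proof}
If $m$ has a bounded density, let $F^m$ be the time integral of this density along the loop. Part (\ref{l2}) then follows from (\ref{polar}). Let $T_m$ be the operator on $H_0^1(D)$ defined by $\frac12\int\nabla T_mu\cdot\nabla v=\int uv\,\d m$. Its non-zero eigenvalues $1/\lambda_n(m)$ are those of the Green operator on $L^2(m)$. The Markov property of the bridge gives the classical formula (see \cite{LJ})
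$$
\int(F^m)^k\,\d\nu_D=(k-1)!\operatorname{Tr}T_m^k\qquad(k\ge2).
$$
The case $k=2$, used in $U$, is the identity of part (\ref{l1}). Summing over $k$ gives, for small $s\ge0$ and then for all $s\ge0$ by analyticity,
\begin{equation}\label{laplace}
\int(F^m)^2e^{-sF^m}\,\d\nu_D=\sum_n\frac1{(s+\lambda_n(m))^2}.
\end{equation}

The case $k=2$ also holds for signed densities. Hence $m\mapsto F^m$ and $m\mapsto T_m$ are isometries from the norm $\pi^{-1}(\iint G_D^2\,\d m\,\d m)^{1/2}$ to the $L^2(\nu_D)$ norm and the Hilbert--Schmidt norm. A general $m$ is a limit of bounded densities for this norm: restrict it to compact sets, mollify, and use dominated convergence. This defines $F^m$, and parts (\ref{l1}), (\ref{l2}) and equation (\ref{laplace}) pass to the limit.

By Proposition \ref{facts}, this applies to $m=\mu$. Inverting the Laplace transform (\ref{laplace}) gives $\nu_D(F\in\d t)=H(t)\,\d t/t$ on $(0,\infty)$, which yields part (\ref{l3}).
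\end{proof}

The mean contribution of the loops of radius $\rho$ is a pure power of $\rho$, up to a small relative error. This is what will allow us to centre the loop integral.

\begin{prop}\label{mean}
There is a bounded holomorphic function $A$ on $\{1/2<\sigma<p_*\}$ with the following property. Let $U=B(z,R)$, and let $\varphi$ be a deterministic function which is $\Lambda/R$-Lipschitz on $B(z,R/2)$. Let $F$ be associated with the Liouville measure of $h^U+\varphi$, and put $W=R^\beta e^{\gamma\varphi(z)}$. Then, for almost every $(x,\rho)$ with $|x-z|+\rho<R/2$,
\begin{multline*}
\left|\E\int F(x+\rho\ell)^q\,\nu_0(\d\ell)-A(q)W^q\Big(\frac\rho R\Big)^{\xi(q)}\right|\\
\le C\qq e^{C\Lambda}\,W^\sigma\Big(\frac\rho R\Big)^{\xi(\sigma)}\frac{|x-z|+\rho}R .
\end{multline*}
\end{prop}

\begin{proof}
By scaling we may take $U=\D$ and $\varphi(0)=0$. Let $F^\circ$ and $F^{\D}$ correspond to $h^\circ=h^{\D}+\varphi^\circ$ and to $h^{\D}$. Consider the function
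$$
(x,\rho)\mapsto\rho^{-\xi(q)}\,\E\int F^\circ(x+\rho\ell)^q\,\nu_0(\d\ell).
$$
By part (\ref{f2}) of Proposition \ref{facts}, it is almost everywhere unchanged by each substitution $(x,\rho)\mapsto(x'+\rho'x,\rho'\rho)$ with $|x'|+\rho'\le1/2$. By Fubini's theorem, it is thus almost everywhere equal to a constant $A(q)$. We have $|A(q)|\le A(\sigma)\le C$, by part (\ref{l1}) of Proposition \ref{loop} and part (\ref{f3}) of Proposition \ref{facts}, and $A$ is holomorphic.

Let $\Lambda^\circ=\sup_{B(0,1/2)}|\nabla\varphi^\circ|$, which has Gaussian tails and is independent of $F^{\D}$. Along the loop, $|\varphi-\varphi^\circ|\le(|x|+\rho)(\Lambda+\Lambda^\circ)$. Since $F^m$ is increasing in $m$,
$$
|F^q-(F^\circ)^q|\le C|q|\,(|x|+\rho)\,e^{C(\Lambda+\Lambda^\circ)}(F^{\D})^\sigma .
$$
It remains to integrate. The inequality $F^\circ\ge e^{-\gamma\Lambda^\circ}F^{\D}$ and independence show that $\E\int(F^{\D})^\sigma\,\d\nu_0\le C\rho^{\xi(\sigma)}$.
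\end{proof}

\section{Moment upper bounds when $\Re q>1/2$}\label{s:upper}

We split the loop integral into scales, using a weight that cancels the main term of Proposition \ref{mean}. Let $\Theta$ be smooth and non-decreasing, equal to $0$ on $(0,1/2]$ and to $1$ on $[1,\infty)$. Put
$$
\eta(\rho)=\Theta(\rho)-\Theta(\rho/2),\qquad\kappa_q(\rho)=(\xi(q)-2)\eta(\rho)+\rho\eta'(\rho).
$$
The function $\kappa_q$ is supported in $[1/2,2]$ and bounded by $C\qq^2$. It satisfies
\begin{equation}\label{kappa}
\sum_{n\in\mathbb Z}\kappa_q(2^n\rho)=\xi(q)-2,\qquad\int_0^\infty\kappa_q(\rho)\rho^{\xi(q)-3}\,\d\rho=0,
\end{equation}
the last integrand being the derivative of $\rho^{\xi(q)-2}\eta(\rho)$. For a square $S$ of generation $n$, let
$$
V_S(q)=\int\1_{\{x\in S\}}\,\kappa_q(2^n\rho)\,F^q\,\d\nu_D,
$$
and let $V_n(q)$ be the sum of the $V_S(q)$ over generation $n$. These functions are holomorphic for $0<\sigma<2$, and they vanish when $n\le1$.

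The loops counted in $V_S$ stay in $B(z_S,3\cdot2^{-n})$ and have bounded total mass. By Jensen's inequality and Proposition \ref{loop}, the integral of $F^\sigma$ over them is at most $CI_0(z_S,3\cdot2^{-n})^\sigma$. For $1<\sigma<p_*$, Proposition \ref{facts} then gives $\E\int F^\sigma\,\d\nu_D\le C\sum_n2^{n(2-\xi(\sigma))}<\infty$. The series $\zeta$ thus converges for $\sigma>1$, and
\begin{equation}\label{series}
(\xi(q)-2)Z(q)=\sum_nV_n(q)\qquad(1<\sigma<p_*).
\end{equation}

We will see that the right-hand side still converges for $1/2<\sigma<p_*$. In this range, set
$$
p=\min(2,p_*/\sigma)\in(1,2],\qquad a=p\sigma\in(1,p_*],\qquad\delta=\frac{\xi(a)-2}p>0.
$$
For $S$ of generation $m$, define $w(S)$ by
$$
w(S)^p=2^{-m\xi(a)}\big(2^{-m}+\dist(z_S,\partial D)\big)^{\gamma^2a^2/2},
$$
and let $U_S=B(z_S,8\cdot2^{-m})$. We call $S$ \emph{interior} if $\overline{U_S}\subset D$, and we then write $\E_S=\E[\,\cdot\,|\cF_{U_S}]$. If $S'\subset S$, then $U_{S'}\subset U_S$.

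\begin{prop}\label{onesquare}
Let $S'$ be a square of generation $n$. Then $\|V_{S'}\|_p\le C\qq^3w(S')$. If $S'$ is contained in an interior square $S$ of generation $m$, then
$$
\|\E_SV_{S'}\|_p\le C\qq^3\,2^{-(n-m)(2+\theta)}\,w(S).
$$
\end{prop}

\begin{proof}
The first bound follows from part (\ref{f3}) of Proposition \ref{facts}. For the second, let $U=B(z_{S'},7\cdot2^{-m})\subset U_S$, and apply Proposition \ref{mean} conditionally on $\cF_U$. By (\ref{polar}) and (\ref{kappa}), the main term integrates to zero. Hence
$$
\big|\E[V_{S'}|\cF_U]\big|\le C\qq^3e^{C\Lambda_U}W_U^\sigma\,2^{-(n-m)(1+\xi(\sigma))}.
$$
We conclude with part (\ref{f1}) of Proposition \ref{facts}, since $\cF_{U_S}\subset\cF_U$ and $\xi(\sigma)\ge1+\theta$.
\end{proof}

The next step gathers these estimates into sums of centred terms.

\begin{prop}\label{layers}
One can write $V_n=\sum_SY_{n,S}+V_n^\partial$, where $S$ runs over the interior squares of generation at most $n$, in such a way that $\E_SY_{n,S}=0$ and
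$$
\|V_n^\partial\|_p\le C\qq^32^{-n\theta}.
$$
Moreover, for any family $\mathcal A$ of interior squares of generation $m\le n$,
\begin{equation}\label{family}
\Big\|\sum_{S\in\mathcal A}Y_{n,S}\Big\|_p\le C\qq^3\,2^{-(n-m)\theta}\,2^{-m\delta}\,\big(4^{-m}|\mathcal A|\big)^{1/p}.
\end{equation}
\end{prop}

\begin{proof}
Let $S'$ be an interior square of generation $n$, and let $S'=S_0\subset S_1\subset\dots\subset S_J$ be its interior ancestors. Then
$$
V_{S'}=(1-\E_{S_0})V_{S'}+\sum_{j=1}^J(\E_{S_{j-1}}-\E_{S_j})V_{S'}+\E_{S_J}V_{S'}.
$$
We assign the first term to $Y_{n,S_0}$, the $j$-th term of the sum to $Y_{n,S_j}$, and the last term to $V_n^\partial$. If $S'$ is not interior, all of $V_{S'}$ goes to $V_n^\partial$. Clearly $\E_SY_{n,S}=0$.

A square of generation $m$ has $4^{n-m}$ descendants in generation $n$, so Proposition \ref{onesquare} gives
$$
\|Y_{n,S}\|_p\le C\qq^32^{-(n-m)\theta}2^{-m\xi(a)/p}.
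$$
Split $\mathcal A$ into a bounded number of classes, within each of which the closed discs $\overline{U_S}$ are disjoint. By the Markov property, $Y_{n,S}$ is determined by the field in any neighbourhood of $\overline{U_S}$. The variables of one class are therefore martingale differences, in any order. For such variables and $1\le p\le2$, the inequality of von Bahr and Esseen \cite{BE} states that $\E|\sum Y|^p\le C\sum\E|Y|^p$. This proves (\ref{family}).

Finally, consider a square of generation $m$ which is either not interior or a maximal interior square. It lies within distance $C2^{-m}$ of $\partial D$, so $w(S)\le C2^{-m\beta\sigma}$. By Assumption 1, there are at most $C2^m$ such squares. As $\beta\sigma\ge1+2\theta$, Proposition \ref{onesquare} and the triangle inequality give
\[
\|V_n^\partial\|_p\le C\qq^3\sum_{m\le n}2^{-(n-m)\theta}2^{-2m\theta}\le C\qq^32^{-n\theta}.\qedhere
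\]
\end{proof}

\begin{thm}\label{cont}
Almost surely, $\zeta$ extends meromorphically to $\{\sigma>1/2\}$, with a simple pole at $1$ of residue $c_\gamma\mu(D)$ and no other pole. On every closed vertical strip within $\{1/2<\sigma<p_*\}$, we have $(\xi(q)-2)Z(q)=O(\qq^5)$.
\end{thm}

\begin{proof}
On such a strip, $\delta$ is bounded below. By Proposition \ref{layers}, $\qq^{-3}\|V_n(q)\|_p$ then decays exponentially in $n$, uniformly in $q$. It follows that $\qq^{-5}\sum_n|V_n(q)|$ is almost surely integrable over the strip. The mean value property turns this into locally uniform convergence of $\sum_nV_n$, and into the bound $O(\qq^5)$ on smaller strips. Equation (\ref{series}) now provides the continuation.

To find the residue, observe that
$$
\sum_{n\le k}V_n(1)=\int2^k\rho\,\Theta'(2^k\rho)\,F\,\d\nu_D .
$$
This tends to $\mu(D)/\pi$, by part (\ref{l2}) of Proposition \ref{loop} applied to $\mu$ and to its restrictions to compact sets. Since $\xi'(1)=2-\gamma^2/2$, the residue is $c_\gamma\mu(D)$.
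\end{proof}

Close to $1/2$, we also need cancellations between different scales. Let $q=\sigma=1/2+\eps$, with $\eps>0$ small. Then $p=2$ and $\delta\asymp\eps$, and we may assume $\delta\le\theta/2$.

\begin{prop}\label{mixing}
Uniformly in small $\eps$, we have $\|P_mV_n\|_2\le C2^{-n\delta}2^{-c|n-m|}$.
\end{prop}

\begin{proof}
Suppose first that $m\le n$. If $\overline{U_S}$ is contained in a square of generation $m$, then $\cG_m\subset\cF_{U_S}$, and so $\E[Y_{n,S}|\cG_m]=0$. In generation $k$, at most $C4^k2^{-(k-m)_+}$ squares $S$ fail to have this property. By Proposition \ref{layers},
\begin{align*}
\|\E[V_n|\cG_m]\|_2&\le C\sum_{k\le n}2^{-(n-k)\theta}2^{-k\delta}2^{-(k-m)_+/2}+C2^{-n\theta}\\
&\le C2^{-n\delta}2^{-(n-m)\theta/4}.
\end{align*}

For $m=n+i+1$ with $i\ge0$, it suffices to bound $V_n-\E[V_n|\cG_{n+i}]$. Let $\tilde h$ be a copy of $h$, conditionally independent given $\cG_{n+i}$. Given $\cG_{n+i}$, each $V_S$ of generation $n$ is correlated with only boundedly many others. Therefore
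\begin{equation}\label{resample}
\|V_n-\E[V_n|\cG_{n+i}]\|_2^2\le C\sum_S\E|V_S-\tilde V_S|^2 .
\end{equation}
Fix $S$, and let $\|\cdot\|$ be the $L^2(\nu)$ norm on the loops contained in $B(z_S,3\cdot2^{-n})\cap D$. Since $\sigma\le1$, we have $|V_S-\tilde V_S|\le C\|F-\tilde F\|^\sigma$. By linearity,
$$
F-\tilde F=\sum_{Q}\big(F^{\mu|_Q}-F^{\tilde\mu|_Q}\big),
$$
where $Q$ runs over generation $n+i$. The terms are conditionally independent and symmetric, so multiplying them by independent random signs does not change the law of the sum. Averaging over these signs first, we obtain
\begin{align*}
\E\|F-\tilde F\|^{2\sigma}&\le C\,\E\Big[\Big(\sum_Q\|F^{\mu|_Q}\|^2\Big)^\sigma\Big]\\
&\le C\,\E\big[I_i(z_S,3\cdot2^{-n})^{2\sigma}\big]\le C2^{-ci}2^{-n\xi(2\sigma)}.
\end{align*}
The right-hand side of (\ref{resample}) is thus at most $C2^{-ci}2^{-2n\delta}$.
\end{proof}

\begin{thm}\label{variance}
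Let $X_\eps=\sqrt\eps\,Z(1/2+\eps)$. As $\eps\downarrow0$, the variables $X_\eps$ stay bounded in $L^2(\P)$ and converge weakly to $0$ in that space.
\end{thm}

\begin{proof}
Summing Proposition \ref{mixing} over $n$ gives $\|P_mZ(\sigma)\|_2\le C2^{-m\delta}$ for small $\eps$. By orthogonality, $\|X_\eps\|_2^2\le C\eps/\delta\le C$ and $\|\E[X_\eps|\cG_k]\|_2^2\le C\eps(k+1)$. The union of the spaces $L^2(\cG_k)$ is dense in $L^2(\sigma(h))$, so the weak convergence follows.
\end{proof}

\section{Lower bounds on the fluctuations}\label{s:lower}

It remains to show that $X_\eps$ does not simply vanish. We first prove that planting a trap in a square raises the conditional mean of $Z(\sigma)$. We then add up these effects over many squares. As before, $\sigma=1/2+\eps$ with $\eps$ small.

\subsection{One deep trap}

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $B(0,1/16)$ and compactly supported in $B(0,1/8)$. For $r<1/100$, let
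$$
\phi(y)=\frac5{2\gamma}\,\chi(y)\ln\frac1{|y|^2+r^2}.
$$
On $(-1/2,1/2)^2$, and uniformly in $r$,
\begin{equation}\label{cone}
\phi\ge0,\qquad e^{\gamma\phi(y)}\asymp(|y|+r)^{-5},\qquad|\nabla\phi(y)|\le\frac C{|y|+r}.
\end{equation}
For a square $S\subset D$ of generation $m$, put $\phi_S(y)=\phi(2^m(y-z_S))$ and
$$
\Xi_S=\exp\Big((h,\phi_S)_\nabla-\tfrac12(\phi,\phi)_\nabla\Big)-1,
$$
where $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$. The variable $\Xi_S$ is a centred function of $h^S$ with moments of all orders, while $W_S$ and $\Lambda_S$ are $\cG_m$-measurable.

\begin{prop}\label{trap}
For every $L$, one can choose $r$ such that, for all small $\eps$ and every square $S\subset D$ of generation $m$,
$$
\E[Z(\sigma)\,\Xi_S\,|\,\cG_m]\ge W_S^\sigma\qquad\text{on }\{\Lambda_S\le L\}.
$$
\end{prop}

\begin{proof}
Fix an event $K\in\cG_m$ contained in $\{\Lambda_S\le L\}$, and write $\E_K$ for $\E[\,\cdot\,\1_K]$. Constants may depend on $L$, but not on $r$, $S$ or $K$. We use coordinates in which $S=(-1/2,1/2)^2$. On $K$ and in $B(0,2/5)$, the measure $\mu$ becomes $W_S$ times the Liouville measure of $h^S+\varphi$, where $\varphi$ is $\cG_m$-measurable and $|\varphi|+|\nabla\varphi|\le C$.

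Let $F_\phi$ be associated with $e^{\gamma\phi}\mu$. For $1<\Re q<p_*$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
\E_K[Z(q)\,\Xi_S]=\E_K\int(F_\phi^q-F^q)\,\d\nu_D .
\end{equation}
By Proposition \ref{layers}, the left-hand side is meromorphic for $1/2<\Re q<p_*$. We continue the right-hand side to this strip, and then evaluate it at $q=\sigma$.

Let $R_x=(|x|+r)/10$. Call a loop \emph{small} if $|x|\le1/4$ and $\rho<R_x/2$. Call it \emph{large} if it is not small and $\rho\ge r/20$. All other loops avoid the support of $\phi$ and do not contribute to (\ref{CM}). Put $\alpha=5\sigma-\xi(\sigma)$, and note that $\alpha\ge1/2$.

\emph{Small loops.} Apply Proposition \ref{mean} in $U=B(x,R_x)$, conditionally on $\cF_U$. (To take the centre equal to the root, let $(z,R)$ tend to $(x,R_x)$ along a countable dense set.) By (\ref{cone}),
$$
\E_K\int F_\phi(x+\rho\ell)^q\,\nu_0(\d\ell)=A(q)\,e^{q\gamma\phi(x)}\,\E_K[W_U^q]\Big(\frac\rho{R_x}\Big)^{\xi(q)}+e(x,\rho,q),
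$$
where $e$ is holomorphic in $q$ and, with $s=\Re q$,
$$
|e(x,\rho,q)|\le C\qq\,e^{s\gamma\phi(x)}\,\E_K\big[W_U^se^{C\Lambda_U}\big]\Big(\frac\rho{R_x}\Big)^{1+\xi(s)}.
$$
Integrate against $\rho^{-3}\d\rho$ over $(0,R_x/2)$. The main term produces the explicit meromorphic factor $R_x^{-2}2^{2-\xi(q)}/(\xi(q)-2)$. The integral of $e$ converges throughout the strip, because $\xi(s)>1$. Moreover, part (\ref{f1}) of Proposition \ref{facts}, applied to $h^S$, gives $\E_K[W_U^se^{C\Lambda_U}]\le CR_x^{\xi(s)}\E_K[W_S^s]$. At $q=\sigma$, the continued integral of $F_\phi^q$ over small loops therefore has modulus at most
$$
C\,\E_K[W_S^\sigma]\int_{|x|\le1/4}(|x|+r)^{-2-\alpha}\,\d x\le Cr^{-\alpha}\,\E_K[W_S^\sigma].
$$
The same bound holds with $F$ in place of $F_\phi$.

\emph{Large loops.} These have finite total mass, so their contribution is a convergent integral throughout the strip. At $q=\sigma$ its integrand is non-negative. We may thus restrict it to the family
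$$
\mathcal B=\{r\le\rho\le1/10,\ |x|\le2\rho\}.
$$
The loops of $\mathcal B$ are large and stay in $B(0,3\rho)$. By part (\ref{f3}) of Proposition \ref{facts}, used at each dyadic scale, $\E_K\int_{\mathcal B}F^\sigma\,\d\nu\le C\,\E_K[W_S^\sigma]$.

Let $b=B(0,r)$ and $f=F^{\mu|_b}$, so that $F_\phi\ge cr^{-5}f$. Every loop with radius in $[r,1/10]$ that meets $b$ belongs to $\mathcal B$. Proposition \ref{loop} then gives
$$
\int_{\mathcal B}f\,\d\nu=\frac{\mu(b)}\pi\ln\frac1{10r},\qquad\int_{\mathcal B}f^2\,\d\nu\le C\ln^2(1/r)\,I_0(0,r)^2 .
$$
The first quantity is the ratio of mass to capacity that appeared in (\ref{onetrap}). By H\"older's inequality,
$$
\int_{\mathcal B}f^\sigma\,\d\nu\ge\frac{\big(\int_{\mathcal B}f\,\d\nu\big)^{2-\sigma}}{\big(\int_{\mathcal B}f^2\,\d\nu\big)^{1-\sigma}}\ge c\ln^\sigma(1/r)\,\frac{\mu(b)^{2-\sigma}}{I_0(0,r)^{2-2\sigma}}.
$$
With $U=B(0,2r)$, the last fraction is at least $W_U^\sigma e^{-C\Lambda_U}$ times an independent positive variable, whose mean is bounded below uniformly in $r$ and $\eps$. Using the lower bound in part (\ref{f1}) of Proposition \ref{facts}, we get
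$$
\E_K\int_{\mathcal B}F_\phi^\sigma\,\d\nu\ge c\sqrt{\ln(1/r)}\;r^{-\alpha}\,\E_K[W_S^\sigma].
$$

Altogether,
$$
\E_K[Z(\sigma)\,\Xi_S]\ge\big(c\sqrt{\ln(1/r)}-C\big)\,r^{-\alpha}\,\E_K[W_S^\sigma].
$$
We choose $r$ so that the first factor is at least $1$. Since $K$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Many traps}

Given $L$, fix $r$ as in Proposition \ref{trap}. Let $M=\lceil1/\eps\rceil$, and define
$$
\Sigma_m=\sum_SW_S\1_{\{\Lambda_S\le L\}},\qquad T_\eps=\frac1{\sqrt M}\sum_{m=M}^{2M-1}\sum_SW_S^{1-\sigma}\1_{\{\Lambda_S\le L\}}\,\Xi_S .
$$
Here and below, $S$ runs over the squares of generation $m$ contained in $D$. By Proposition \ref{trap}, for every $K\in\cG_M$,
\begin{equation}\label{corr}
\E[X_\eps T_\eps\1_K]\ge\inf_{m\ge M}\E[\Sigma_m\1_K].
\end{equation}
Let $S^\circ=B(z_S,2^{-m-2})$. In $S$, the measure $\E[\mu|\cG_m]$ has density $\crad_S^{\gamma^2/2}e^{\gamma\varphi^S}$. Hence
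\begin{equation}\label{Wmass}
ce^{-\gamma\Lambda_S}W_S\le\E[\mu(S^\circ)|\cG_m]\le Ce^{\gamma\Lambda_S}W_S .
\end{equation}

\begin{prop}\label{test}
For fixed $L$, the norm $\|T_\eps\|_{2p_*}$ stays bounded as $\eps\downarrow0$.
\end{prop}

\begin{proof}
Let $a_S=W_S^{1-\sigma}\1_{\{\Lambda_S\le L\}}$. By (\ref{Wmass}), we have $\Sigma_m\le C\,\E[\mu(D)|\cG_m]$, which is bounded in $L^{p_*}$. For $m<2M$, H\"older's inequality gives
\begin{equation}\label{aS}
\sum_Sa_S^2\le4^{2\eps m}\,\Sigma_m^{1-2\eps}\le C(1+\Sigma_m).
\end{equation}

Conditioning $\Xi_S$ on $\cG_{m+j}$ amounts to replacing $\phi_S$ by its harmonic interpolation in the squares of generation $m+j$. Since $\phi$ is smooth, Poincar\'e's inequality in these squares shows that the change has Dirichlet norm at most $C2^{-j}$. Thus $\Xi_S=\sum_{j\ge1}P_{m+j}\Xi_S$, with $\|P_{m+j}\Xi_S\|_{2p_*}\le C2^{-j}$.

Recall that martingale differences satisfy $\|\sum Y_k\|_{2p_*}^2\le C\sum\|Y_k\|_{2p_*}^2$, by the inequalities of Burkholder and Minkowski. We use this twice, for fixed $j$. First, as $S$ varies in generation $m$, the variables $P_{m+j}\Xi_S$ are centred, independent, and independent of $\cG_m$. Conditioning on $\cG_m$ and using (\ref{aS}), we get
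$$
\Big\|\sum_Sa_SP_{m+j}\Xi_S\Big\|_{2p_*}\le C2^{-j}.
$$
Second, these sums are martingale differences in $m$. Their sum over $M\le m<2M$ therefore has norm at most $C2^{-j}\sqrt M$. Summing over $j$ ends the proof.
\end{proof}

\begin{thm}\label{osc}
Almost surely, $\liminf_{\eps\downarrow0}X_\eps<0<\limsup_{\eps\downarrow0}X_\eps$.
\end{thm}

\begin{proof}
Let $E$ be either $\{\limsup X_\eps\le0\}$ or $\{\liminf X_\eps\ge0\}$, and suppose that $\P[E]>0$. On $E$, the positive part of $X_\eps$ in the first case, or its negative part in the second, tends to $0$. By Theorem \ref{variance}, this convergence also holds in $L^1$, and $\E[X_\eps\1_E]\to0$. Hence $X_\eps\1_E$ tends to $0$ in $L^1$, and so in $L^s$ for every $s<2$. Proposition \ref{test} then shows that, for every $L$,
\begin{equation}\label{tozero}
\E[X_\eps T_\eps\1_E]\xrightarrow[\eps\to0]{}0 .
\end{equation}

We now derive a contradiction from (\ref{corr}). The measure $\E[\1_E\,\mu(\cdot)]$ has a bounded density, and $S^\circ$ fills a proportion $\pi/16$ of $S$. Therefore
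$$
\E\Big[\1_E\sum_S\mu(S^\circ)\Big]\xrightarrow[m\to\infty]{}\frac\pi{16}\,\E[\1_E\,\mu(D)]=:4\iota>0 .
$$
By (\ref{Wmass}) and part (\ref{f1}) of Proposition \ref{facts}, we have $\sum_S\E[\mu(S^\circ)\1_{\{\Lambda_S>L\}}]\le Ce^{-L}$, uniformly in $m$. Fix $L$ so that this is at most $\iota$.

Let $K\in\bigcup_k\cG_k$ be close enough to $E$ that $\E[\mu(D)\1_{K\triangle E}]\le\iota$. By (\ref{Wmass}), there is $c_L>0$, not depending on $K$, such that for large $m$,
$$
\E[\Sigma_m\1_K]\ge c_L\,\E\Big[\1_K\sum_S\mu(S^\circ)\1_{\{\Lambda_S\le L\}}\Big]\ge c_L\,\iota .
$$
Combining (\ref{corr}) with H\"older's inequality, Theorem \ref{variance} and Proposition \ref{test}, we obtain
$$
\liminf_{\eps\downarrow0}\E[X_\eps T_\eps\1_E]\ge c_L\,\iota-C_L\,\P[K\triangle E]^{\frac12-\frac1{2p_*}}.
$$
The right-hand side is positive when $K$ is close enough to $E$, which contradicts (\ref{tozero}).
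\end{proof}

\section{The Mellin transform method}\label{s:mellin}

The remaining arguments are deterministic. Fix a field for which the conclusions of Theorems \ref{cont} and \ref{osc} hold, and write $v=c_\gamma\mu(D)$. We use Landau's theorem in the following form \cite[Lemma 15.1]{MV}. Let $g\ge0$ be locally bounded, and suppose that $\int_{x_0}^\infty g(x)x^{-q-1}\d x$ has a finite abscissa of convergence. Then this real point is a singularity of the function defined by the integral.

\begin{thm}\label{landau}
Let $\Phi(x)$ be either $N(x)$ or $H(1/x)$. For both choices of sign,
$$
\limsup_{x\to\infty}\frac{\pm(\Phi(x)-vx)}{\sqrt{x/\ln x}}>0 .
$$
\end{thm}

\begin{proof}
For $\sigma>1$, the integral $\widehat\Phi(q)=\int_0^\infty\Phi(x)x^{-q-1}\d x$ equals $\zeta(q)/q$ in the first case and $Z(q)$ in the second. In both cases, $\widehat\Phi(q)-v/(q-1)$ extends holomorphically to $\{\sigma>1/2\}$. The integral over any interval $(0,x_0)$ is an entire function.

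Suppose that $u>0$ and $x_0\ge2$ are such that
$$
g(x)=u\sqrt{x/\ln x}\mp(\Phi(x)-vx)\ge0\qquad\text{for all }x\ge x_0 .
$$
The function $\int_{x_0}^\infty g(x)x^{-q-1}\d x$ extends holomorphically to $\{\sigma>1/2\}$. By Landau's theorem the integral converges there, so its value at $1/2+\eps$ is non-negative. As $\int_1^\infty x^{-1-\eps}(\ln x)^{-1/2}\d x=\sqrt{\pi/\eps}$, this gives
$$
\pm\widehat\Phi(1/2+\eps)\le u\sqrt{\pi/\eps}+O(1).
$$
Hence $u\sqrt\pi\ge\limsup_{\eps\downarrow0}\pm\sqrt\eps\,\widehat\Phi(1/2+\eps)$, which is positive by Theorem \ref{osc}.
\end{proof}

\begin{thm}\label{heat}
For every $s\in(1/2,1)$, we have $H(t)=v/t+O(t^{-s})$ as $t\to0$.
\end{thm}

\begin{proof}
Choose $1/2<s_0<s<1<s_1<p_*$, and write $q=\sigma+i\tau$. By Theorem \ref{cont}, $Z(q)=O(|q|^5)$ on the half-strip $\{s_0\le\sigma\le s_1,\ \tau\ge1\}$. On the line $\sigma=s_1$ the function $\zeta$ is bounded, so $Z(q)=O(e^{-\tau})$ by Stirling's formula. Consider
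$$
q^{-5}Z(q)\exp\Big(-\frac{i(q-s_0)^2}{2(s_1-s_0)}\Big).
$$
This function is bounded on the boundary of the half-strip and grows at most exponentially inside. By the Phragm\'en--Lindel\"of principle it is bounded. With the symmetry under conjugation, we get
$$
|Z(q)|=O\Big(|q|^5\exp\Big(-\frac{\sigma-s_0}{s_1-s_0}\,|\tau|\Big)\Big)\qquad(s_0\le\sigma\le s_1,\ |\tau|\ge1).
$$
In the inversion formula $H(t)=\frac1{2\pi i}\int_{\sigma=s_1}Z(q)t^{-q}\,\d q$, we may therefore move the contour to $\sigma=s$. The pole at $1$ contributes $v/t$, and the new integral is $O(t^{-s})$.
\end{proof}

To repeat this last argument for $N$, one would need polynomial bounds on $\zeta$ along vertical lines. The loop formula controls $\Gamma(q)\zeta(q)$, and the exponential decay of $\Gamma$ hides this information. This is why our upper bound concerns only the heat trace.

\end{document}
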